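\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\MN}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tX}{\widetilde X}
\newcommand{\bt}[1]{b^{(2)}_{#1}}
\newcommand{\nv}{\mathsf{v}}
\newcommand{\ned}{\mathsf{e}}
\newcommand{\nf}{\mathsf{f}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

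\title{$\ell^2$-Betti numbers and coherence of random groups\\ with any number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $\ell^2$-Betti numbers of a random group with $n$ generators and $m$ relators of length $l$. The probability of error is exponentially small in $l$, uniformly in $n$ and in $m\leq n^{cl}$. The group is virtually free-by-cyclic if every $k$ of its relators involve at least $k+1$ generators, and is incoherent otherwise. In particular, positive deficiency suffices precisely as long as $n=o(e^l)$. We also give a deterministic formula for the $\ell^2$-Betti numbers of presentations with sufficiently small cancellation.
\end{abstract}

\section{Introduction}

Counting generators and relators gives lower bounds for the $\ell^2$-Betti numbers of an aspherical presentation, and one expects these bounds to be attained when the relators are chosen at random. For small cancellation groups this has strong consequences: the first $\ell^2$-Betti number decides virtual fibring, and the second decides coherence.

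Let $G$ have $n$ generators and $m$ relators, chosen independently and uniformly among the cyclically reduced words of length $l$. In the few-relator model, $n$ and $m$ are fixed and $l\to\infty$. Building on \cite{DT06,SS11}, Kielak, Kropholler and Wilkes \cite{KKW22} proved that if $m\leq n-2$, then with high probability $\bt2(G)=0$ and $G$ embeds in a virtually free-by-cyclic group. They also proved that if $m=n-1$, then $G$ is free-by-cyclic with positive asymptotic probability.

The $\ell^2$-Betti numbers and coherence of few-relator groups have since been determined. Kielak and Linton \cite{KL24} showed that a small cancellation group with $\bt2=0$ is itself virtually free-by-cyclic. Fisher, Linton and S\'anchez-Peralta \cite{FLS26} showed that it is incoherent if $\bt2>0$. Generic coherence in deficiency one is proved by Ta Shma \cite{TS26}, who credits an earlier proof to Fisher. Finally, Donoso-Echenique and Silva \cite{DS26} established the formula $\bt1(G)=\max(n-m-1,0)$ conjectured in \cite{KKW22}, by a spectral argument which needs $n$ and $m$ to be fixed.

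Here we remove that restriction. The deficiency then no longer determines the answer, since a subpresentation may have larger Euler characteristic than the whole. For a set $S$ of relators, write $N(S)$ for the set of generators occurring in $S$, and put
\[
\kappa=\max\Big(0,\ \max_{S\neq\emptyset}\big(|S|-|N(S)|+1\big)\Big).
\]
Thus $\kappa=0$ exactly when every $k\geq1$ relators involve at least $k+1$ generators.

\begin{introthm}\label{thm_main}
There are absolute constants $c>0$ and $l_0$ such that, for all $l\geq l_0$, $n\geq2$ and $1\leq m\leq n^{cl}$, the following hold with probability at least $1-e^{-cl}$:
\begin{itemize}
\item $\bt1(G)=n-m-1+\kappa$, $\bt2(G)=\kappa$, and the other $\ell^2$-Betti numbers vanish;
\item $G$ is virtually free-by-cyclic, and hence coherent, if $\kappa=0$, and is incoherent if $\kappa>0$; and
\item $G$ virtually algebraically fibres if and only if $\kappa=m-n+1$.
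\end{itemize}
\end{introthm}

The free kernel of a free-by-cyclic group is allowed to have infinite rank, and a group \emph{algebraically fibres} if it maps onto $\Z$ with finitely generated kernel. The theorem covers every pair $(n,m)$ of positive deficiency, as well as Gromov's model at low density. It also shows where the few-relator answer ceases to be correct.

\begin{introcor}\label{cor_window}
Let $l\to\infty$, let $n\geq2$ and $1\leq m\leq n^{cl}$ depend on $l$, and put $\lambda=ne^{-l}$.
\begin{enumerate}[(1)]
\item If $\lambda\to0$, then with high probability $\bt1(G)=\max(n-m-1,0)$, and $G$ is virtually free-by-cyclic if and only if $m<n$.
\item If $\lambda\to\lambda_0\in(0,\infty)$ and $n-m\geq1$ is fixed, then the probability that $G$ is virtually free-by-cyclic tends to $e^{-\lambda_0}\sum_{0\leq j<n-m}\lambda_0^j/j!$.
\item If $\lambda\to\infty$ and $0<\epsilon<1$, then with high probability $G$ is virtually free-by-cyclic when $n-m\geq(1+\epsilon)\lambda$, and incoherent when $n-m\leq(1-\epsilon)\lambda$.
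\end{enumerate}
\end{introcor}

To keep $l$ fixed and let $n\to\infty$, we allow for accidents such as two generators $x,y$ which occur only inside the subword $(xy)^{\pm1}$. Call a set $S$ of relators \emph{closed} if each member of $N(S)$ occurs at least twice in $S$. Let $w(S)$ be the number of components of the Whitehead graph of $S$ on the vertex set $N(S)^{\pm1}$, and put
\[
\kappa^\sharp=\max_{S\text{ closed}}\big(|S|-|N(S)|+w(S)\big),
\]
where the empty set contributes $0$. For $l\geq3$ define $\xi>0$ and $\alpha_l$ by
\[
l=\frac{\xi(1-e^{-\xi})}{1-e^{-\xi}-\xi e^{-\xi}},\qquad \alpha_l=\frac{\xi}{l(1-e^{-\xi})^{l-1}}.
\]
The number $\alpha_l<1$ is the threshold for cuckoo hashing and for random $l$-XORSAT \cite{DGMMPR10,FP12,FM12}.

\begin{introthm}\label{thm_fixed}
\begin{enumerate}[(1)]
\item If $\kappa$ is replaced by $\kappa^\sharp$, then Theorem \ref{thm_main} holds with probability at least $1-e^{-cl}/n$.
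\item Fix $l\geq26$ and $\alpha>0$, and let $m=\lfloor\alpha n\rfloor$ and $n\to\infty$. With high probability $G$ is virtually free-by-cyclic if $\alpha<\alpha_l$, and incoherent if $\alpha>\alpha_l$.
\end{enumerate}
\end{introthm}

When the relators are long compared with the number of generators, no randomness is needed.

\begin{introthm}\label{thm_det}
Let $G$ have a presentation with $n\geq2$ generators and $m$ cyclically reduced relators. Suppose that, for some $p\geq1$, all pieces have length at most $p$ and all relators have length at least $(3n+7)p$. Let $\nu$ be the minimum of $\sum_j(\rk H_j-1)$ over finite families of subgroups $H_j\leq F_n$, each with non-trivial image in $G$, such that every relator is conjugate into some $H_j$. Then
\[
\bt1(G)=n-1-\nu,\qquad \bt2(G)=m-\nu .
\]
In particular, $G$ is virtually free-by-cyclic if $\nu=m$, and incoherent otherwise.
\end{introthm}

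Our definition of pieces excludes proper powers and repeated relators. We have not optimised the constants. The exact formula for random relators of length less than $l_0$, the threshold for $l<26$, and high densities are not treated here.

All of the results come from one construction. The group $G$ acts on an affine space through its universal cocycle with values in a vector space over the Linnell skew-field. We show that the associated covering of the presentation complex carries all of the second $\ell^2$-homology of $G$ and has no first $\ell^2$-homology. We then show that it has a finite core of size comparable to that of the presentation. For random relators this core is small enough to be identified by counting.

Cocycles with values in affiliated operators were studied by Peterson and Thom \cite{PT11}. The point stabilisers of our action are closely related to the $L^2$-closed subgroups of Jaikin-Zapirain \cite{Jaikin24}; see also \cite{JKS26}. Bounding the size of a core by means of an ordering of the group is in the spirit of Mineyev's proof of the Hanna Neumann conjecture \cite{Mineyev12}. For boundedly many generators, the final count is that of Arzhantseva and Ol'shanskii \cite{AO96}.

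Section \ref{sec_prelim} collects the background. The covering is studied in Section \ref{sec_cocycle}. In Section \ref{sec_core} we construct its core and prove Theorem \ref{thm_det}. Section \ref{sec_prob} contains the probabilistic arguments and the remaining proofs.

\section{Preliminaries}\label{sec_prelim}

Let $G=\langle x_1,\ldots,x_n\mid r_1,\ldots,r_m\rangle$, where $n\geq2$ and the relators are cyclically reduced of length at least $l$. We write $X$ for the presentation complex and $\tX$ for its universal cover.

\subsection{Small cancellation}

A \emph{letter} is a generator or its inverse. We regard the relators as cyclic words. A \emph{position} is a place occupied by a letter in one of the relators, and a \emph{corner} is a pair of consecutive positions. The \emph{Whitehead graph} is the link of the vertex of $X$: its vertices are the letters, and a corner spelling $yy'$ is an edge joining $y^{-1}$ to $y'$.

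An \emph{occurrence} of a word is a position and a direction from which the word can be read, possibly going round the relator more than once. A \emph{piece} is a word with two different occurrences. Let $p\in\{1,2,\ldots,\infty\}$ be the least value bounding the lengths of all pieces.

\begin{defn}
The presentation has \emph{short pieces} if $l\geq13p$.
\end{defn}

We assume short pieces until the end of Section \ref{sec_core}. The presentation is then $C'(1/12)$, with no proper powers or repeated relators. By classical small cancellation theory \cite{LS77}, $X$ is aspherical, $G$ is torsion-free and hyperbolic, the generators are non-trivial in $G$, and the 2-cells of $\tX$ have embedded boundaries. Greendlinger's Lemma says that a non-trivial reduced closed path in $\tX$ has a subpath running along more than three quarters of the boundary of a 2-cell.

By \cite{Wise04,Agol13}, $G$ is virtually compact special. Hence it has a normal subgroup $G_0$ of finite index which embeds in a right-angled Artin group \cite{HW08}, it is virtually RFRS \cite{Agol08}, and it satisfies the Atiyah conjecture \cite{Schreve14}. The following results therefore apply.

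\begin{theorem}\label{thm_known}
Let $G$ have a presentation with short pieces.
\begin{enumerate}[(1)]
\item $G$ virtually algebraically fibres if and only if $\bt1(G)=0$ \textup{\cite[Theorem 5.3]{Kielak20}}.
\item If $\bt2(G)=0$, then $G$ is virtually free-by-cyclic \textup{\cite[Theorem 1.1]{KL24}}, and hence coherent \textup{\cite{FH99}}.
\item If $\bt2(G)>0$, then $G$ is incoherent \textup{\cite[Theorem 1.2]{FLS26}}.
\end{enumerate}
\end{theorem}

The Euler characteristic gives $\bt1(G)=n-m-1+\bt2(G)$, so our task is to compute $\bt2(G)$. We will need one further consequence of Greendlinger's Lemma.

\begin{lem}\label{lem_shell}
In any finite non-empty set of 2-cells of $\tX$, some cell shares at most $7p$ of its edges with the other cells of the set.
\end{lem}
\begin{proof}
Suppose not. Since $7p\geq6p+1$, having entered a cell through an edge we can leave it through a shared edge whose midpoint is more than $3p$ away along the boundary. By finiteness we obtain a cyclic sequence of cells $\sigma_i\neq\sigma_{i+1}$ and a closed path made of segments in the $\partial\sigma_i$, of lengths greater than $3p$ and at most $|\partial\sigma_i|/2$. Backtracking at a junction takes place within a piece. After cyclic reduction, each segment therefore still has length greater than $p$.

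Consider a subpath which runs along a cell $\tau$. It overlaps the $i$th segment in length at most $p$, unless $\tau=\sigma_i$. So it does not contain two consecutive segments, and its length is at most $|\partial\tau|/2+2p<3|\partial\tau|/4$. This contradicts Greendlinger's Lemma.
\end{proof}

\begin{defn}
A finite 2-complex, possibly empty, is \emph{closed} if it is a union of closed 2-cells and each edge is traversed at least twice in total by the attaching maps.
\end{defn}

Every component of a closed complex immersed in $X$ has fundamental group with non-trivial image in $G$. Otherwise it would lift to $\tX$, and its image would contradict Lemma \ref{lem_shell}.

For a set $S$ of relators, let $X_S\subseteq X$ be the union of the corresponding closed 2-cells. Let $X_S^\sharp$ be obtained from $X_S$ by splitting the vertex into one vertex for each component of its link. Then $\kappa$ is the maximum of $\chi(X_S)$ over all $S$, and $\kappa^\sharp$ is the maximum of $\chi(X_S^\sharp)$ over closed $S$.

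\subsection{\texorpdfstring{$\ell^2$}{l2}-homology and Malcev--Neumann series}

Since $G$ is torsion-free and satisfies the Atiyah conjecture, the division closure $\D=\D(G)$ of $\Q G$ in the algebra of affiliated operators is a skew-field, and $\bt i(G)=\dim_\D H_i(G;\D)$; see \cite{Linnell93} and \cite[Chapter 10]{Luck02}. A combinatorial map $Y\to X$ gives a complex of left $\D$-vector spaces
\[
C_\bullet(Y;\D)=\D\otimes_{\Q G}C_\bullet(Y\times_X\tX;\Q),
\]
with one basis vector for each cell of $Y$. If the fundamental group of every component of $Y$ has non-trivial image in $G$, then $H_0(Y;\D)=0$.

\begin{lem}\label{lem_lower}
We have $\kappa\leq\bt2(G)$ and $\kappa^\sharp\leq\bt2(G)$.
\end{lem}
\begin{proof}
Let $Y$ be $X_S$, or $X_S^\sharp$ with $S$ closed. Then $H_0(Y;\D)=0$, so $\chi(Y)\leq\dim H_2(Y;\D)$. As $Y\to X$ is injective on 2-cells, $H_2(Y;\D)$ embeds in $H_2(X;\D)$.
\end{proof}

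We use the following standard facts \cite[Chapter 10]{Luck02}. For $L\leq G$, the ring $\D(L)$ is a sub-skew-field of $\D$, over which representatives of distinct cosets of $L$ are linearly independent. If $N\trianglelefteq L$, then $\D(N)$ and $L$ generate a crossed product $\D(N)*(L/N)$. Moreover $\D=\D(G_0)\otimes_{\Q G_0}\Q G$.

In a bi-ordered group, the product $WW'$ of two well-ordered subsets is well-ordered, and each of its elements has only finitely many factorisations $ww'$ \cite{Neumann49}. We call this \emph{Neumann's Lemma}. If $L/N$ is bi-ordered, the formal series over $\D(N)$ with well-ordered support in $L/N$ form the \emph{Malcev--Neumann skew-field} of $\D(N)*(L/N)$. Both $\D(L)$ and the division closure of the crossed product in this skew-field are Hughes-free, by the linear independence of cosets. Hughes-free skew-fields of fractions of a crossed product of a skew-field by a locally indicable group are unique \cite{Hughes70,DHS04}. Hence $\D(L)$ embeds in the Malcev--Neumann skew-field, compatibly with the crossed product.

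Right-angled Artin groups are bi-orderable \cite{DuT92}. They are also poly-free, since the kernel of the retraction killing one generator acts freely on a Bass--Serre tree. Both properties pass to $G_0$. We fix a bi-ordering of $G_0$ and write $\MN\supseteq\D(G_0)$ for the Malcev--Neumann skew-field of $\Q G_0$.

\section{The universal cocycle and \texorpdfstring{$\ell^2$}{l2}-homology}\label{sec_cocycle}

\subsection{The affine covering}

Let $V=C_1(X;\D)/\partial C_2(X;\D)$, a finite-dimensional left $\D$-vector space. Identify the vertices of $\tX$ with $G$, and let $\beta(g)\in V$ be the class of any path from $1$ to $g$. Then $\beta(gh)=\beta(g)+g\beta(h)$.

\begin{defn}
Let $P$ be the set $V$ with the affine action $g\cdot a=\beta(g)+ga$. The \emph{affine covering} is the covering space
\[
\pi\colon X_P=G\backslash(\tX\times P)\to X.
\]
\end{defn}

Note that $\beta\colon G\to P$ is equivariant, and that $g\cdot a-g\cdot b=g(a-b)$. The aim of this section is the following theorem.

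\begin{theorem}\label{thm_cover}
We have $H_1(X_P;\D)=0$, and the map $H_2(X_P;\D)\to H_2(X;\D)$ is surjective.
\end{theorem}

\subsection{Two vanishing results}

The first result is well known for free groups.

\begin{lem}\label{lem_tor}
If $L\leq G$ is poly-free, then $\Tor_1^{\Q L}(\D(L),\D(L))=0$.
\end{lem}
\begin{proof}
The group in question is $H_1(L;U)$, where $U=\D(L)\otimes_\Q\D(L)$ has the action $g(u\otimes u')=ug^{-1}\otimes gu'$. We induct on the length of a poly-free series, starting from the trivial group. So let $N\trianglelefteq L$ satisfy the lemma, with $F=L/N$ free, and put $E=\D(N)$. As $\D(L)$ is free over $E$ on either side, $H_1(N;U)=0$. Hence $H_1(L;U)=H_1(F;U_N)$. Since $\Q N$ generates $E$ as a skew-field,
\[
U_N=\D(L)\otimes_{\Q N}\D(L)=\D(L)\otimes_E\D(L).
\]

Bi-order $F$, and expand each $u\in\D(L)$ as a Malcev--Neumann series $\sum_{q\in F}u_q$. Here $u_q\in E_q$, where $E_q=Eg=gE$ for any $g\in L$ mapping to $q$. The map
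\[
U_N\to\prod_{q,q'}E_q\otimes_EE_{q'},\qquad u\otimes u'\mapsto(u_q\otimes u'_{q'})
\]
is injective, as one sees by writing a tensor with $E$-independent left factors and fixing $q'$. By Neumann's Lemma its image lies in $\prod_{h\in F}U_h$, where
\[
U_h=\bigoplus_{qq'=h}E_q\otimes_EE_{q'}.
\]
The group $F$ permutes the summands of $U_h$ freely, so $H_1(F;U_h)=0$. Compute homology using a rose. A 1-cycle with coefficients in $U_N$ then has zero image in every $U_h$, and so is zero.
\end{proof}

Choose a basis of $V$ over $\D(G_0)$, so that $V\subseteq\MN^k$ for some $k$. Each $a\in V$ thus becomes a function $G_0\to\Q^k$ with well-ordered support, and the linear action of $G_0$ is by left translation. Let $I_P$ be the kernel of the augmentation $\Q P\to\Q$.

\begin{prop}\label{prop_tor}
We have $\Tor_1^{\Q G}(\D,I_P)=0$.
\end{prop}
\begin{proof}
By Shapiro's Lemma and extension of scalars, it suffices to prove that $\Tor_1^{\Q G_0}(\MN,I_P)=0$.

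Call a subset of a free $G_0$-set $\Omega$ \emph{tame} if it lies in $W\Omega_0$, with $W\subseteq G_0$ well-ordered and $\Omega_0$ finite. Then $\MN\otimes_{\Q G_0}\Q\Omega$ is the space of functions $\Omega\to\Q$ with tame support. So chains with coefficients in $\MN$ are infinite rational chains with tame support, which we call tame chains. Given a tame 1-cycle $\gamma_0$ on $\tX\times P$ with $\pi\gamma_0=0$, we must find a tame 2-chain $\zeta$ on $\tX\times P$ with $\partial\zeta=\gamma_0$ and $\pi\zeta=0$.

Let $\Gamma$ be the union of the finitely many $G_0$-orbits of edges which meet the support of $\gamma_0$. For each edge $e$ of $\tX$ there are finitely many $a$ with $(e,a)\in\Gamma$. Let $\cZ$ be the space of pairs $(z,\gamma)$, where $z$ is a tame 2-chain on $\tX$, $\gamma$ is a tame 1-cycle supported in $\Gamma$, and $\partial z=\pi\gamma$. It is finite-dimensional over $\MN$ and contains $(0,\gamma_0)$.

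\smallskip
\emph{Step 1: multiplying by functions on $P$.}
Choose equivariantly a vertex in each cell $\tau$ of $\tX$, and write $\beta(\tau)$ for the value of $\beta$ there. For $(z,\gamma)\in\cZ$ and a function $\phi$ on $P$ with values in $\Q$ or $V$, put
\[
(\phi z)(\sigma)=z(\sigma)\phi(\beta(\sigma)),\qquad(\phi\gamma)(e,a)=\gamma(e,a)\phi(a).
\]
Then $\phi\gamma$ is a cycle, and hence so is $\theta_\phi=\pi(\phi\gamma)-\partial(\phi z)$. Using $\partial z=\pi\gamma$, and writing $[\sigma:e]$ for incidence numbers, we obtain
\begin{equation}\label{eq_theta}
\begin{split}
\theta_\phi(e)={}&\sum_a\gamma(e,a)\big(\phi(a)-\phi(\beta(e))\big)\\
&-\sum_\sigma[\sigma:e]\,z(\sigma)\big(\phi(\beta(\sigma))-\phi(\beta(e))\big).
\end{split}
\end{equation}

As $e$ varies, the terms with non-zero coefficient are indexed by a tame set. Each compares the values of $\phi$ at two points $h\cdot a_1$ and $h\cdot a_2$, where $h$ lies in a well-ordered set $W$ and $(a_1,a_2)$ comes from a finite list. Let $W'$ be the union of the supports of the differences $a_1-a_2$. For finite $J\subseteq G_0$, call a term \emph{$J$-bad} if its two points have different restrictions to $J$. This requires $hW'\cap J\neq\emptyset$. By Neumann's Lemma,
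\begin{equation}\label{eq_bad}
\text{finitely many terms are $J$-bad, and none is if }J\cap WW'=\emptyset.
\end{equation}

Let $\cA$ be the algebra of all functions $\phi\colon P\to\Q$ such that $\phi(a)$ depends only on $a|_J$, for some finite $J$. Every function on a finite subset of $P$ extends to an element of $\cA$. For $\phi\in\cA$ the cycle $\theta_\phi$ is finite by \eqref{eq_bad}, so it bounds a unique finite 2-chain in the contractible 2-complex $\tX$. Thus there is a unique 2-chain $z_\phi$ which differs from $\phi z$ on finitely many cells and satisfies
\[
\partial z_\phi=\pi(\phi\gamma).
\]
We have $(z_\phi,\phi\gamma)\in\cZ$. By uniqueness, $z_\phi$ is linear in $\phi$, $z_1=z$, and $(z_\phi)_\psi=z_{\phi\psi}$.

\smallskip
\emph{Step 2: $z_\phi(\sigma)$ depends only on the restriction of $\phi$ to a finite-dimensional rational affine subspace.}
The space $\MN\otimes_{\Q G_0}(V\otimes_\Q C_i(\tX))$ embeds in the space of infinite $V$-valued $i$-chains, compatibly with boundaries: the element $(\sum\mu_gg)\otimes u\otimes\tau$ takes the value $\mu_g\,gu$ on $g\tau$. Formula \eqref{eq_theta} shows that the cycle $\theta_{\rm id}$ belongs to this space and depends $\MN$-linearly on $(z,\gamma)$. Lemma \ref{lem_tor} gives $\Tor_1^{\Q G_0}(\MN,V)=0$, since $\MN$ and $V$ are vector spaces over $\D(G_0)$. Therefore $\theta_{\rm id}=\partial\omega$ for some $\omega\in\MN\otimes_{\Q G_0}(V\otimes C_2(\tX))$.

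Choose $\omega$ on a basis of $\cZ$ and extend linearly. All the chains $\omega$ then lie in the $\MN$-span of finitely many elements $1\otimes u_j\otimes\sigma_j$. Put
\[
A_\sigma=\operatorname{span}_\Q\{gu_j: g\in G_0,\ g\sigma_j=\sigma\},\qquad B_\sigma=\beta(\sigma)+A_\sigma .
\]
These spaces are finite-dimensional over $\Q$ and depend $G_0$-equivariantly on $\sigma$. For every element of $\cZ$ we have $\omega(\sigma)\in A_\sigma$.

Let $\psi\in\cA$ be affine over $\Q$, with linear part $\psi_0$. The chain $\psi_0\circ\omega$ is finite by Neumann's Lemma, and its boundary is $\theta_\psi$. Hence $z_\psi=\psi z+\psi_0\circ\omega$. If $\psi$ vanishes on $B_\sigma$, it follows that $z_\psi(\sigma)=0$ for every element of $\cZ$. Applying this to $(z_\phi,\phi\gamma)$ gives $z_{\phi\psi}(\sigma)=0$ for all $\phi\in\cA$.

Now let $\phi$ be any function of $a|_J$ which vanishes on $B_\sigma$. Choose affine functions $\psi_1,\ldots,\psi_s$ of $a|_J$ cutting out the image of $B_\sigma$ in $(\Q^k)^J$. Then $\phi=\sum_i\phi_i\psi_i$, where $\phi_i\in\cA$ equals $\phi\psi_i/\sum_j\psi_j^2$ wherever this is defined, and is zero elsewhere. We conclude that
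\begin{equation}\label{eq_local}
z_\phi(\sigma)=0\quad\text{whenever $\phi\in\cA$ vanishes on $B_\sigma$.}
\end{equation}

\smallskip
\emph{Step 3: construction of $\zeta$.}
From now on take $(z,\gamma)=(0,\gamma_0)$. Fix $\sigma$, and choose a finite set $J$ such that restriction to $J$ is injective on $B_\sigma$. Let $\Sigma$ be the finite set of points of $B_\sigma$ which agree on $J$ with one of the points of a $J$-bad term.

Suppose that $\phi\in\cA$ vanishes on $\Sigma$. Let $\psi$ be the function of $a|_J$ which agrees with $\phi$ on $B_\sigma$ and is zero off the image of $B_\sigma$. It vanishes at both points of every $J$-bad term, so $\theta_\psi=0$ and $z_\psi=0$. By \eqref{eq_local}, $z_\phi(\sigma)=z_\psi(\sigma)=0$. Hence there are rational numbers $\zeta(\sigma,a)$, zero for $a\notin\Sigma$, such that
\[
z_\phi(\sigma)=\sum_a\zeta(\sigma,a)\phi(a)\qquad\text{for all }\phi\in\cA.
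\]
The identities $\partial z_\phi=\pi(\phi\gamma_0)$ give $\partial\zeta=\gamma_0$, and $z_1=0$ gives $\pi\zeta=0$.

\smallskip
\emph{Step 4: $\zeta$ is tame.}
For the cell $g\sigma$ we may use the set $gJ$ in Step 3. By \eqref{eq_bad}, $\zeta(g\sigma,\cdot)$ vanishes unless $g$ lies in the well-ordered set $WW'J^{-1}$. It remains to show that the support of $\zeta$ meets only finitely many $G_0$-orbits.

Let $Z_a$ be the set of cells $\sigma$ such that the orbit of $(\sigma,a)$ meets this support. If $\sigma\in Z_a$, then $a\in B_\sigma$. The minima of the supports of the non-zero elements of $A_\sigma$ take at most $\dim A_\sigma$ values. So a given non-zero vector lies in $A_{g\sigma}=gA_\sigma$ for at most $\dim A_\sigma$ elements $g$. Applying this to $a-b$, we find a constant $K$ such that $|Z_a\cap Z_b|\leq K$ whenever $a\neq b$.

Suppose that some $\sigma$ lies in $Z_a$ for infinitely many $a$. For all but finitely many of them, $(e,a)\notin\Gamma$ for every edge $e$ in a large fixed ball around $\sigma$. Since $\partial\zeta$ is supported in $\Gamma$, such an edge cannot lie in exactly one cell of $Z_a$. By Lemma \ref{lem_shell} we can therefore enlarge $\{\sigma\}$, one adjacent cell at a time, to a subset of $Z_a$ of size $K+1$. There are finitely many possibilities for this subset, so two values of $a$ give the same one. This contradiction completes the proof.
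\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cover}]
We have $H_i(X_P;\D)=\Tor_i^{\Q G}(\D,\Q P)$. By Proposition \ref{prop_tor} and the long exact sequence, $\pi$ is surjective on $H_2$ and injective on $H_1$. The formula $(g,a)\mapsto\beta(g)-a$ is equivariant for the linear action on $V$, so it defines a $\D$-linear map $C_0(X_P;\D)\to V$. For every 1-chain $\gamma$, this map sends $\partial\gamma$ to the class of $\pi\gamma$. Thus $\pi$ sends 1-cycles to boundaries, and $H_1(X_P;\D)=0$.
\end{proof}

\section{Cores of small cancellation groups}\label{sec_core}

We now cut the affine covering down to a finite complex. Edges of $X_P$ are labelled by the generators to which they project.

\begin{theorem}\label{thm_core}
The covering $X_P$ has a largest closed subcomplex $Y$, which we call the \emph{core}. It has the following properties.
\begin{enumerate}[(1)]
\item $\chi(Y)\geq\bt2(G)$.
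\item The link of every vertex of $Y$ is connected.
\item Let $T$ be the set of labels of the loops of $Y$ at some vertex, and let $B$ be a set of relators none of which is the image of a 2-cell of $Y$. Then $|B|\leq|N(B)\smallsetminus T|$.
\end{enumerate}
\end{theorem}

The size of the core is controlled by the next three lemmas.

\begin{lem}\label{lem_sparse}
If $K$ is a finite subcomplex of $\tX$, then $K$ has at least $(l-7p)\,b_1(K^{(1)})$ edges.
\end{lem}
\begin{proof}
The finite 2-chains of $\tX$ with boundary in $K$ form a space $Z$ of dimension $b_1(K^{(1)})$, supported on finitely many cells. By Lemma \ref{lem_shell} we can list these cells as $\sigma_1,\sigma_2,\ldots$ so that $\sigma_i$ has at least $l-7p$ edges lying in no later cell. These sets of edges are disjoint. For $\dim Z$ values of $i$, some element of $Z$ has its first non-zero coefficient at $\sigma_i$, and then the corresponding edges lie in $K$.
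\end{proof}

For a finite non-empty subcomplex of $X_P$, let $\nv,\ned,\nf$ be its numbers of vertices, edges and 2-cells. Let $\nv^*,\ned^*,\nf^*$ be obtained by subtracting the corresponding numbers for its image in $X$, so that $\nv^*=\nv-1$.

\begin{lem}\label{lem_count}
Every finite non-empty subcomplex of $X_P$ satisfies
\[
\nf^*\leq\frac{\ned^*}{l-7p},\qquad \ned^*-\nv^*\leq\frac{\ned^*}{l-7p}.
\]
\end{lem}
\begin{proof}
Let $Q\subseteq P$ be finite and let $h\in G_0$. Define $n_h(Q)$ to be the number of distinct restrictions of elements of $Q$ to $\{g\leq h\}$, minus the number of distinct restrictions to $\{g<h\}$. Equivalently, group the elements of $Q$ by their restriction to $\{g<h\}$, and sum over the groups the number of values taken at $h$, less one. Then $n_h(Q)$ is monotone in $Q$, we have $n_{gh}(g\cdot Q)=n_h(Q)$ for $g\in G_0$, and
\[
\sum_h n_h(Q)=\max(|Q|-1,0).
\]

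For a cell $\tau$ of $\tX$, let $P_\tau$ be the set of $a$ such that $(\tau,a)$ lies over our subcomplex. Its size is the number of cells of the subcomplex over the image of $\tau$ in $X$. For $t=1,2,\ldots$ put $K_t=\{\tau: n_1(P_\tau)\geq t\}$. By monotonicity $K_t$ is a subcomplex of $\tX$. Moreover
\[
\sum_{g\in G_0}n_1(P_{g\tau})=\sum_{g\in G_0}n_{g^{-1}}(P_\tau)=\max(|P_\tau|-1,0).
\]
So the disjoint union of the $K_t$ is finite, and its numbers of cells are $[G:G_0]$ times $\nv^*,\ned^*,\nf^*$. In each $K_t$, both the number of 2-cells and the excess of edges over vertices are at most $b_1(K_t^{(1)})$. Now apply Lemma \ref{lem_sparse}.
\end{proof}

In a closed subcomplex of $X_P$, every link has minimum degree at least two, and in particular every vertex has degree at least two. An \emph{arc} is a maximal path whose interior vertices have degree two. It is \emph{long} if it has more than one edge. Put $\rho=\ned-\nv$.

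\begin{lem}\label{lem_arcs}
The 1-skeleton of a non-empty closed subcomplex of $X_P$ has no circle components. It consists of at most $3\rho$ arcs, each of length at most $p$, and
\[
\rho\leq2(n-1),\qquad\nf^*\leq\rho/2.
\]
If $l\geq(3n+7)p$, then $\rho\leq n-1$ and $\nf^*=0$.
\end{lem}
\begin{proof}
A reduced path whose interior vertices have degree two is traversed twice by attaching maps. As $\pi$ is a covering, its label is a piece. This rules out circles and bounds the lengths of arcs. Counting degrees shows that there are at most $3\rho$ arcs, so $\ned^*<\ned\leq3p\rho$. Since $\rho\leq n-1+\ned^*-\nv^*$, Lemma \ref{lem_count} gives
\[
\rho<n-1+\frac{3p}{l-7p}\,\rho,\qquad\nf^*<\frac{3p}{l-7p}\,\rho .
\]
The fraction is at most $1/2$. If $l\geq(3n+7)p$ it is at most $1/n$, and then $\rho<n$ and $\nf^*<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_core}]
Closed subcomplexes have boundedly many edges by Lemma \ref{lem_arcs}, and hence boundedly many cells. The union of two of them is closed, so there is a largest one, $Y$.

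Let $z\in C_2(X_P;\D)$ have boundary in $Y$. An edge outside $Y$ cannot be traversed exactly once by the cells in the support of $z$. So the union of $Y$ with these cells is closed, and $z$ lies in $Y$. By Theorem \ref{thm_cover}, it follows that $H_1(Y;\D)=0$ and that $H_2(Y;\D)$ maps onto $H_2(X;\D)$. Also $H_0(Y;\D)=0$, as $Y$ is closed. Thus $\chi(Y)=\dim H_2(Y;\D)\geq\bt2(G)$.

Splitting a vertex with disconnected link would give a closed immersed complex with the same $H_2$, with $H_0=0$, and with Euler characteristic $\dim H_2(Y;\D)+1$. This is impossible, which proves (2).

If (3) fails, some non-zero $z\in C_2(X;\D)$ supported on $B$ has boundary in the rose with petals $T$. This rose lifts isomorphically to $Y$, where the lift of $\partial z$ bounds a 2-chain $z'$. The cycle $z-\pi z'$ also comes from $Y$. So $z$ is supported on images of 2-cells of $Y$, a contradiction.
\end{proof}

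\begin{proof}[Proof of Theorem \ref{thm_det}]
The presentation has short pieces, and $\partial C_2(X;\D)$ has dimension $m-\bt2(G)$. Let $H\leq F_n$ have finite rank and non-trivial image in $G$. The paths from $1$ labelled by elements of $H$ lie in the subspace of $C_1(X;\D)$ spanned by the paths of a basis of $H$. Not all of them are cycles, so the cycles in this subspace have dimension at most $\rk H-1$. They include the boundary of every relator conjugate into $H$. Hence $m-\bt2(G)\leq\nu$.

Conversely, by Lemma \ref{lem_arcs} the core $Y$ contains at most one 2-cell over each relator. Take the fundamental groups of the components of $Y^{(1)}$, together with $\langle r,x_1\rangle$ for each relator $r$ which does not lift to $Y$. This family shows that
\[
\nu\leq\ned-\nv+(m-\nf)=m-\chi(Y)\leq m-\bt2(G).
\]
The remaining claims follow from the Euler characteristic and Theorem \ref{thm_known}.
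\end{proof}

\section{Probability}\label{sec_prob}

The relators are now random of length $l$. Unless stated otherwise, $l$ is large, and $c$ and $C$ denote small and large absolute constants which may change from line to line. When the presentation has short pieces, $Y$ is its core and $S$ is the set of relators which lift to $Y$. We will show that if $\bt2(G)>0$, then $Y$ is almost always $X_S$ or $X_S^\sharp$.

Taking the trace of the transfer matrix, the number of cyclically reduced words of length $l$ is
\begin{equation}\label{eq_words}
(2n-1)^l+n+(-1)^l(n-1).
\end{equation}

\begin{lem}\label{lem_letters}
\begin{enumerate}[(1)]
\item Conditionally on any of the other positions, a position carries a given letter with probability at most $1/(2n-2)$. It carries a member of a given set $\Lambda$ of letters with probability at least $(|\Lambda|-2)/2n$.
\item If $n\geq3$ and we do not condition on its two neighbours, it carries a given letter with probability at least $1/4n$.
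\item For $q\leq l/3$, there is a piece of length $q$ with probability at most $(2lm)^2n^{-q}$.
\end{enumerate}
\end{lem}
\begin{proof}
Given all other positions, a letter is uniform among those not inverse to either neighbour. This proves (1). It also proves (2), since with probability at least $1/2$ neither neighbour is inverse to the given letter.

For (3), fix two starting positions with directions. Two occurrences of a word of length $q$ cannot overlap with opposite directions, since the relators are reduced. In all other cases the $q$ pairs of positions whose letters must match form a forest. By (1) they all match with probability at most $(2n-2)^{-q}\leq n^{-q}$.
\end{proof}

\subsection{Few generators}

\begin{prop}\label{prop_few}
For each $n\geq2$ there is $c=c(n)>0$ with the following property. If $l$ is large and $m\leq n^{cl}$, then with probability at least $1-e^{-cl}$ the presentation has short pieces and $Y=X_S=X_S^\sharp$.
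\end{prop}
\begin{proof}
Take $\epsilon>0$ small in terms of $n$, and $c$ small in terms of $\epsilon$. By Lemma \ref{lem_letters}(3) we may assume $p\leq\epsilon l$. Links in $Y$ are connected, so we need only exclude the case that $Y$ is non-empty and $Y^{(1)}$ is not the rose $X^{(1)}$. In that case Lemma \ref{lem_arcs} gives $\sum_v(\deg v-2)=2\rho\leq2n-2$.

The label of any non-trivial reduced path in $Y$ then has a reduced continuation by two letters which cannot be read from the end of the path. This is clear if the path ends at a vertex of degree less than $2n$. Otherwise all other vertices have degree two, and a long arc is attached at this vertex by both ends. We can enter that arc without backtracking, and then choose an unavailable letter.

So at most $l((2n-1)^2-1)^{l/2}$ reduced words of length $l$ can be read in $Y^{(1)}$. This graph consists of at most $3n$ arcs of length at most $\epsilon l$, so there are at most $C(n)\,l^{3n}(2n)^{3n\epsilon l}$ possibilities for it. By \eqref{eq_words}, the probability that some relator can be read in one of them is at most
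\[
m\,C(n)\,l^{3n+1}(2n)^{3n\epsilon l}\big(1-(2n-1)^{-2}\big)^{l/2},
\]
which is exponentially small.
\end{proof}

\subsection{Many generators}

In this subsection $n\geq n_0$, where $n_0$ is a large absolute constant, and $m\leq n^{cl}$. Put $\delta=10^{-10}$ and $\eta=10^{-32}$, and let
\[
M=\max(m,n),\qquad d=\frac{lM}{n}\geq l,\qquad\Delta(k)=dk\Big(\eta+\frac{50k}{n}\Big).
\]

\begin{lem}\label{lem_expand}
With probability at least $1-e^{-cl}/n$ the following hold.
\begin{enumerate}[(a)]
\item We have $p\leq\eta l$. If a word of length $j\geq2$ has $t\geq2$ disjoint occurrences, then $jt\leq\eta d$.
\item Let $1\leq k\leq n$, and let $U$ be a set of at most $k$ generators. In any set of at most $k$ relators, at most $\Delta(k)$ positions have their generator in $U$. In the whole presentation, at most $\Delta(k)$ corners have both generators in $U$.
\item Let $\Lambda,\Lambda'$ be sets of at least $\delta n/2$ letters each. In any set of at least $10^{-4}M$ relators, more than $10^4\eta lM$ corners join $\Lambda$ to $\Lambda'$.
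\end{enumerate}
\end{lem}
\begin{proof}
(a) The bound on $p$ follows from Lemma \ref{lem_letters}(3). For each $j\leq l$ it suffices to consider the least $t\geq2$ with $jt>\eta d$. The probability of failure is at most
\[
(2n)^j\binom{2dn}{t}(2n-2)^{-jt}\leq(2n)^j\,(2enj/\eta)^t\,(2n-2)^{-jt}.
\]
If $t\geq8$, the first two factors on the right are at most $(2n-2)^{jt/4}$ and $(2n-2)^{2jt/3}$, since $n$ is large. If $t<8$, then $j>\eta l/8$ is large, and they are at most $(2n-2)^{2jt/3}$ and $(2n-2)^{jt/4}$. In both cases the product is at most $n^{-\eta l/12}$.

(b) We may take $k$ to be an integer. Divide the corners into three families, each consisting of disjoint corners. By Lemma \ref{lem_letters}(1), the number of positions in question, and the number of corners in question from each family, is dominated by a binomial variable of mean at most $\mu=2dk^2/n$. Such a variable reaches $t=\Delta(k)/3$ with probability at most
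\[
\Big(\frac{e\mu}{t}\Big)^t=\Big(\frac{6e}{\eta n/k+50}\Big)^t\leq\Big(\frac{en}{k}\Big)^{-cdk}.
\]
There are at most $(en/k)^{2k}d^k$ choices of $U$ and of the relators. Summing over $k$ gives a bound $n^{-cd}$.

(c) Choose $\lfloor l/2\rfloor$ disjoint corners in each relator of the set. By Lemma \ref{lem_letters}(1), each joins $\Lambda$ to $\Lambda'$ with conditional probability at least $(\delta/5)^2$. The count therefore dominates a binomial variable of mean at least $10^{-26}lM=10^6\eta lM$. By Chernoff's bound, the total probability of failure is at most $2^M16^ne^{-clM}$.
\end{proof}

For the next two propositions, assume that (a)--(c) hold and that $\bt2(G)>0$. Choose one lift to $Y$ of each relator in $S$. Each position of $S$ then lies on an edge of $Y$, and each corner at a vertex. Distinct traversals of an arc give disjoint occurrences of its label. So by (a) and Lemma \ref{lem_arcs},
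\begin{equation}\label{eq_long}
\text{at most $\eta d$ positions lie on any one long arc.}
\end{equation}

\begin{prop}\label{prop_giant}
We have $|S|\geq10^{-4}M$, and some vertex $a$ of $Y$ carries at least $(1-\delta)n$ loops.
\end{prop}
\begin{proof}
Put $s=|S|$. By Lemma \ref{lem_arcs},
\[
s=\chi(Y)+\rho-\nf^*\geq\chi(Y)+\rho/2,
\]
and $\chi(Y)\geq\bt2(G)\geq\max(1,m-n+1)$. If $m\geq2n$, this gives $s\geq M/2$. Otherwise $d\leq2l$; suppose that $s<10^{-4}M$. There are at most $3\rho\leq6s$ arcs. Apply \eqref{eq_long} to the long arcs and (b) to the labels of the others. We obtain the contradiction
\[
ls\leq6s\eta d+\Delta(6s)\leq(24\eta+0.72)\,ls .
\]

Let $\Gamma$ be the union of the arcs of length one. It has at most $6n$ edges. Call a vertex \emph{heavy} if its degree in $\Gamma$ exceeds $\eta n$, and let $\Gamma'\subseteq\Gamma$ be the subgraph spanned by the heavy vertices. There are at most $12/\eta$ of these. The other vertices of $\Gamma$ can be divided into at most $13/\eta$ groups, each of total degree at most $2\eta n$ in $\Gamma$.

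Call a corner of $S$ \emph{exceptional} unless it lies at a heavy vertex and both of its edges are in $\Gamma$. By \eqref{eq_long}, and by (b) applied to the labels at each group, the number of exceptional corners is at most
\[
12n\eta d+\frac{13}{\eta}\Delta(2\eta n)=2638\,\eta lM.
\]
If neither a corner nor its two neighbours are exceptional, then both its edges lie in $\Gamma'$. So this is true of all but at most $10^4\eta lM$ corners of $S$.

Lemma \ref{lem_count} gives $\ned^*\leq2\nv\leq24/\eta$ for $\Gamma'$. Hence at most $24/\eta$ generators label more than one edge of $\Gamma'$. Discard their letters. Each remaining letter labels at most one oriented edge of $\Gamma'$. Declare two such letters equivalent if their edges start at the same vertex; letters labelling no edge form singleton classes. A corner with both edges in $\Gamma'$ cannot join inequivalent letters. By (c), there are therefore no two disjoint unions of classes each of size at least $\delta n/2$.

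If all classes were smaller than $\delta n/2$, we could form two such unions greedily. So some class has size at least $\delta n/2$, and it then omits at most $\delta n/2+48/\eta\leq\delta n$ of the $2n$ letters. Let $a$ be its vertex. If $x$ and $x^{-1}$ both lie in the class, the unique edge of $\Gamma'$ labelled $x$ is a loop at $a$.
\end{proof}

The rest of $Y$ is described by the \emph{incidence graph} $I$. Its vertices are the generators and the relators, and each position is an edge joining its relator to its generator. For a set $W$ of generators, let $I_W$ consist of $W$ and all edges meeting $W$, with their endpoints. A non-empty set $W$ is a \emph{cluster} if $I_W$ is connected. A generator is \emph{rare} if it occurs at most $10^{-5}d$ times.

Let $T$ be the set of labels of the loops at $a$, and let $R$ be the set of the other generators, so that $|R|\leq\delta n$. Let $Y'$ be $Y^{(1)}$ with the loops at $a$ removed. Partition the union of $R$ and the set of labels of $Y'$ into maximal clusters. Call such a cluster \emph{active} if it contains a label of $Y'$.

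For active $W$, let $Y_W$ be the union of $a$ and the edges of $Y'$ with labels in $W$. Links are connected, so each vertex $v\neq a$ of $Y$ has all of its edges in a single $Y_W$. In particular $Y_W$ is a union of arcs, together with $a$.

\begin{prop}\label{prop_active}
Let $W$ be an active cluster and let $k=|W\cap R|$. Then $k\geq1$, $|W|\leq(6p+1)k$, and at least $k/2$ members of $W$ are rare.
\end{prop}
\begin{proof}
Let $Y_W$ have $\ned_W$ edges and $\nv_W$ vertices other than $a$, and put $\rho_W=\ned_W-\nv_W$. Counting degrees, $Y_W$ has at most $3\rho_W$ arcs, so $\ned_W\leq3p\rho_W$. Apply Lemma \ref{lem_count} to the union of $Y_W$ with the loops at $a$. This graph has $\nv^*=\nv_W$ and $\ned_W-k\leq\ned^*\leq\ned_W$, so
\[
\rho_W-k\leq\frac{\ned_W}{6p}\leq\frac{\rho_W}{2}.
\]
Hence $Y_W$ has at most $6k$ arcs, which proves the first two claims.

We count the positions whose generator is in $W\cap R$. Let $B$ be the set of relators outside $S$ which contain one. Then $N(B)\smallsetminus T\subseteq W\cap R$, so $|B|\leq k$ by Theorem \ref{thm_core}(3). By (b), these relators contribute at most $\Delta(k)$ positions.

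The positions in $S$ lie on $Y_W$, and at most $6k\eta d$ of them lie on long arcs. An arc of length one in $Y_W$ has an end other than $a$. So each remaining position belongs to a corner between two end edges of arcs of $Y_W$. There are at most $12k$ such edges, so (b) bounds the number of these positions by $2\Delta(12k)$. As $k\leq\delta n$, the total is at most
\[
\Delta(k)+6k\eta d+2\Delta(12k)\leq15000\,\delta dk<\tfrac12\cdot10^{-5}dk .
\]
So at least half of $W\cap R$ is rare.
\end{proof}

We finish by showing that active clusters contain cycles, and that this is unlikely. Subdivide each edge of the Whitehead graph at its midpoint. The result maps to $I$: a letter goes to its generator, and the two halves of a corner go to its two positions. This map is an immersion, since a position carrying $y$ gives just one half-edge at $y$ and one at $y^{-1}$.

\begin{lem}\label{lem_cycle}
Let $l\geq3$, and let $I'\subseteq I$ be a connected subgraph with $b_1(I')\leq1$. Let $L$ be a non-empty subgraph of the Whitehead graph, of minimum degree at least two, which maps into $I'$. Then $b_1(I')=1$ and $L$ maps isomorphically to the cycle of $I'$. Moreover $L$ is determined by $I'$ and contains no pair of mutually inverse letters.
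\end{lem}
\begin{proof}
As $L$ has no leaves and is immersed, $I'$ is not a tree and $L$ covers its unique cycle. This cycle passes through each of its relators by two positions, and two positions form at most one corner. So the covering has degree one and the corners of $L$ are determined. Distinct vertices of $L$ map to distinct generators.
\end{proof}

Call a cluster $W$ \emph{thin} if at least $|W|/38$ of its members are rare.

\begin{lem}\label{lem_thin}
There is an absolute constant $c_1>0$ such that, if $m\geq10^{-4}M$ and $j\in\{0,1,2\}$, the expected number of thin clusters $W$ with $b_1(I_W)\geq j$ is at most $n^{1-j}e^{-c_1d}$.
\end{lem}
\begin{proof}
Let $|W|=w$. Take a spanning tree of $I_W$, add $j$ further edges, and delete the relators which are leaves. If $s$ relators remain, the resulting graph has $t=w+s-1+j\geq2s$ edges. Thus $s\leq w+1$ and $t\leq2w+2$, and there are at most $C^w$ possible shapes. By Lemma \ref{lem_letters}(1), the expected number of copies of each shape in $I$ is at most
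\begin{equation}\label{eq_shape}
n^wm^sl^t(n-1)^{-t}\leq n^{1-j}(m/n)^s(2l)^t\leq n^{1-j}(2d)^{6w}.
\end{equation}

Condition on the $t$ letters of such a copy, and fix $w'=\lceil w/38\rceil$ members of $W$. Since $t\leq4n$ and $l$ is large, there are at least $lm/3$ further positions which are adjacent neither to each other nor to the conditioned ones. By Lemma \ref{lem_letters}(2), the number of occurrences of the $w'$ generators dominates a binomial variable of mean at least $10^{-4}dw'/6$. By Chernoff's bound, they are all rare with probability at most $e^{-cdw}$. Now sum $n^{1-j}(2C)^w(2d)^{6w}e^{-cdw}$ over $w\geq1$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_fixed}(1)]
By Theorem \ref{thm_known} it suffices to show, with the stated probabilities, that the presentation has short pieces and that $\bt2(G)$ equals $\kappa$, respectively $\kappa^\sharp$. Lemma \ref{lem_lower} gives one inequality and settles the case $\bt2(G)=0$. By Theorem \ref{thm_core}(1), the other inequality holds if $Y=X_S$, respectively $Y=X_S^\sharp$.

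For $n<n_0$ we apply Proposition \ref{prop_few}. So let $n\geq n_0$, assume (a)--(c), and let $\bt2(G)>0$. Then $m\geq10^{-4}M$ by Proposition \ref{prop_giant}.

If $n\leq e^{c_1d/4}$, then by Lemma \ref{lem_thin} with $j=0$, a rare generator exists with probability at most $e^{-c_1d/2}/n$. If $n>e^{c_1d/4}$, then by Lemma \ref{lem_letters}(3), we have $p\geq4$ with probability at most $4d^2/n^2\leq4d^2e^{-c_1d/4}/n$. We may therefore assume that no generator is rare or that $p\leq3$. In either case every active cluster is thin, by Proposition \ref{prop_active}.

For an active cluster $W$, the graph $Y_W$ has a vertex other than $a$, and the link of any such vertex maps into $I_W$. So $b_1(I_W)\geq1$ by Lemma \ref{lem_cycle}. By Lemma \ref{lem_thin}, outside an event of probability $e^{-c_1d}$ there are no active clusters, and then $Y=X_S$. This proves Theorem \ref{thm_main}.

Outside an event of probability $e^{-c_1d}/n$, every active cluster has $b_1(I_W)=1$. By Lemma \ref{lem_cycle}, all vertices of $Y_W$ other than $a$ then have the same link, which contains no pair of inverse letters. So all edges at these vertices lead to $a$. Since $Y$ is immersed, there is only one such vertex, and its edges have distinct labels, none of them in $T$. Thus $Y\to X$ is injective on edges, and hence on 2-cells. As the links of $Y$ are connected, $Y=X_S^\sharp$, and $S$ is closed.
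\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_window}]
Adding a relator increases $\kappa$ by $0$ or $1$, and $\kappa\geq m-n+1$. By Theorem \ref{thm_main}, it is therefore enough to find the probability that $\kappa=0$ when $1\leq n-m\leq2\lambda+O(1)$; in case (1) we take $m=n-1$. If $n<n_0$, then with high probability every relator involves every generator. So let $n\geq n_0$ and assume (a)--(c). Here $M=n$ and $d=l$.

Let $u$ be the number of generators which occur in no relator. If $u\geq n-m$, then $\kappa>0$. Conversely, suppose that $|N(S')|\leq|S'|$ for some non-empty set $S'$ of relators. Then (b) gives $l|S'|\leq\Delta(|S'|)$, so $|S'|\geq10^{-4}n$. By (c), the complement $R$ of $N(S')$ has at most $\delta n$ members. At most $m-|S'|\leq|R|-(n-m)$ relators meet $R$. Splitting $R$ into maximal clusters, we find that
\[
n-m\leq u+u',
\]
where $u'$ is the total size of all clusters $W$ with $2\leq|W|\leq\delta n$ which meet fewer than $|W|$ relators.

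By \eqref{eq_words}, a relator avoids $w\leq n/2$ given generators with probability
\begin{equation}\label{eq_avoid}
\Big(1-\frac{2w}{2n-1}\Big)^l\big(1+O(n^{2-l})\big).
\end{equation}
Count spanning trees of $I_W$ as in \eqref{eq_shape}, and note that at least $0.9n$ other relators must avoid $W$. This gives
\[
\EE u'\leq n\sum_{w\geq2}(Cl)^{2w}e^{-0.9wl}=o(\lambda).
\]
In case (1), \eqref{eq_avoid} and the inequality $(1-2/(2n-1))^{n-1}\leq e^{-1}$ give $\EE u\leq2\lambda\to0$. In cases (2) and (3) we have $l(n-m)/n\to0$, so by \eqref{eq_avoid} the $j$th factorial moment of $u$ is $(1+o(1))\lambda^j$ for each $j$. Hence $u$ is asymptotically Poisson with mean $\lambda_0$ in case (2), and $u/\lambda\to1$ in probability in case (3). All three claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fixed}(2)]
We use the following theorem \cite{DGMMPR10,FP12,FM12}. With high probability, $\lfloor\alpha n\rfloor$ independent uniform $l$-subsets of an $n$-set have a system of distinct representatives if $\alpha<\alpha_l$, and have none if $\alpha>\alpha_l$.

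The expected number of relators with a repeated generator is bounded, and the generator sets of the other relators are independent uniform $l$-subsets. By Lemma \ref{lem_letters}(3), with high probability $p\leq2$, so the presentation has short pieces. If $\alpha>\alpha_l$, Hall's theorem gives $\kappa>0$, and $G$ is incoherent by Lemma \ref{lem_lower} and Theorem \ref{thm_known}.

Now let $\alpha<\alpha+\epsilon<\alpha_l$. The expected number of sets of $s$ relators involving at most $ls/2$ generators is at most $\big(C(l)(s/n)^{l/2-1}\big)^s$. So there is $\epsilon_0>0$ such that, with high probability, no such set has $1\leq s\leq\epsilon_0n$. Every non-empty closed set then has more than $\epsilon_0n$ members, and involves at least $\epsilon_0n$ generators.

Fix a large integer $k$. The first inequality in \eqref{eq_shape} shows that, with high probability, no connected subgraph of $I$ with at most $4k$ edges has $b_1\geq2$, and at most $\sqrt n$ generators lie on cycles of $I$ of length at most $2k$.

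Suppose that these properties hold and that $\bt2(G)>0$. The core has at most $12n$ edges by Lemma \ref{lem_arcs}, so at most $24n/k$ of its vertices have degree greater than $k$. The link of every other vertex contains a cycle of length at most $k$. Mark two edges at that vertex corresponding to letters on the cycle. By Lemma \ref{lem_cycle}, the marked edges have at most $\sqrt n$ labels. No edge is marked from both ends, by the same lemma applied to the union of the two cycles. Together with Lemma \ref{lem_count}, this gives
\[
2(\nv-24n/k)-\sqrt n\leq\ned^*\leq\tfrac{12}{11}\nv .
\]
Thus $\nv\leq60n/k$ for large $n$, and
\[
|S|-|N(S)|=\chi(Y)-\nv+\ned^*-\nf^*\geq-60n/k .
\]

The set $S$ is closed and non-empty, so $|N(S)|\geq\epsilon_0n$. Add $\lfloor\epsilon n\rfloor$ further random relators. With high probability at least $\epsilon\epsilon_0^ln/4$ of them involve only generators in $N(S)$. If $k$ is large enough, Hall's condition then fails by an amount linear in $n$, even after discarding the relators with a repeated generator. Since $\alpha+\epsilon<\alpha_l$, this has probability tending to zero. Hence with high probability $\bt2(G)=0$, and $G$ is virtually free-by-cyclic.
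\end{proof}

\end{document}
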